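\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Norms without uncountable Auerbach systems]{On equivalent norms without uncountable Auerbach systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Auerbach system is a biorthogonal system whose vectors and functionals all have norm one.
We prove in ZFC that the Hilbert space $\ell_2(\omega_1)$ has an equivalent norm with no
uncountable Auerbach system. The norm is $C^\infty$-smooth, uniformly convex, uniformly smooth
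and as close to the Hilbert norm as we wish. We also obtain, in ZFC, a norm on $c_0(\omega_1)$ with no
uncountable Auerbach system, which removes the continuum hypothesis from a theorem of
H\'ajek, Kania and Russo.

Moreover, every nonseparable WLD Banach space can be renormed so that it has no Auerbach basis.
It can be renormed so that none of its nonseparable subspaces has an Auerbach basis exactly when its
density is $\omega_1$. These results give an absolute solution of a problem of Guirao, Montesinos
and Zizler.
\end{abstract}

\maketitle

\section{Introduction}

We work with real Banach spaces, and all our results are theorems of {\sf ZFC}.
Notions not explained here are recalled in Section \ref{terminology}.

\begin{definition}
Let $X$ be a Banach space. A family $(x_i,f_i)_{i\in I}$ in $X\times X^*$ is an Auerbach system if
$\|x_i\|=\|f_i\|=1$ and $f_i(x_j)=\delta_{i,j}$ for all $i,j\in I$. It is an Auerbach basis if, in addition,
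the vectors $x_i$ are linearly dense in $X$ and the functionals $f_i$ separate the points of $X$.
\end{definition}

Auerbach systems are the substitute for orthonormal systems in general norms. Every finite dimensional
space has an Auerbach basis, and every infinite dimensional space contains an infinite Auerbach
system (\cite{day}). For nonseparable spaces the following is known:
\begin{itemize}
\item A nonseparable space whose dual ball is weak$^*$ separable can be renormed so that it has no
Auerbach basis (\cite{glt}).
\item A WLD space of density bigger than $\omega_1$ has a subspace of the same density with an
Auerbach basis (\cite{hkr}).
\item ({\sf CH}) Some renorming of $c_0(\omega_1)$ has no uncountable Auerbach system (\cite{hkr}).
\item Some renorming of a Johnson-Lindenstrauss space of density continuum has no uncountable
Auerbach system (\cite{spheres}). This space is not WLD.
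\end{itemize}

Problem 294 of \cite{gmz} asks for a nonseparable Banach space with an unconditional basis in which no
nonseparable subspace has an Auerbach basis. The third item solves it under {\sf CH}.
Two questions remain about WLD spaces, where by the second item only the density $\omega_1$ matters.
The first is whether an example without uncountable Auerbach systems exists in {\sf ZFC}. The second is whether
it can be reflexive; we are not aware of a reflexive example under any set-theoretic hypothesis.

We answer both questions positively. The following spaces have equivalent norms with no
uncountable Auerbach system:
\begin{itemize}
\item $\ell_2(\omega_1)$. Here the norm can be $C^\infty$-smooth, with moduli of convexity and of
smoothness of power type $2$, and arbitrarily close to the Hilbert norm (Theorem \ref{main-hilbert}).
\item $c_0(\omega_1)$ (Theorem \ref{main-c0}).
\end{itemize}
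Either of them solves Problem 294 of \cite{gmz} in {\sf ZFC}. For Auerbach bases we can treat the whole WLD class:
\begin{itemize}
\item Every WLD space of density $\omega_1$ has an equivalent norm in which no nonseparable subspace has an
Auerbach basis (Theorem \ref{main-wld}). This applies to all reflexive spaces of density $\omega_1$ and to
$L_1(\{0,1\}^{\omega_1})$.
\item Every nonseparable WLD space has an equivalent norm with no Auerbach basis (Theorem \ref{no-basis}).
\end{itemize}
Together with \cite{hkr} this determines exactly which WLD spaces can be renormed to have
no nonseparable subspace with an Auerbach basis (Corollary \ref{wld-iff}).

The method comes from Koszmider's construction of overcomplete sets in \cite{overcomplete}. Klee observed
in \cite{klee} that a functional evaluated along a curve $r\mapsto\sum_n r^nx_n$ is an analytic function of $r$,
and so has few zeros. Koszmider carried this to density $\omega_1$ by taking the exponents from a coherent sequence of
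injections of countable ordinals into $\N$. On each countable set of coordinates his $\omega_1$ vectors then lie on
a single Klee curve, up to finitely many coordinates. Series of Klee's type were also used in \cite{hkr} and
\cite{densely}, with parameters found by a recursion under {\sf CH}.

In Section 3 we place Koszmider's series in the dual space. We need to control finite linear combinations of them,
and for this we take the parameters from a very thin Cantor set (Proposition \ref{key}). The remaining task
is to build norms whose supporting functionals contain such a finite combination that the rest of the
functional cannot cancel. In $c_0(\omega_1)$ a norm of the type considered in \cite{hkr} is sufficient.
In a reflexive space every functional attains its norm, so the rest of the functional cannot be avoided.
In Section 4 we dispose of it in $\ell_2(\omega_1)$ by using the inner product. In Section 5 we do so
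in a general WLD space by making the norm flat in suitable directions.
Section 2 collects the background and Section 6 states what is left open.

\section{Preliminaries}

\subsection{Notation and terminology}\label{terminology}

We write $\N=\{0,1,\dots\}$ and identify an ordinal with the set of its predecessors.
By $lin(A)$ and $\overline{lin}(A)$ we denote the linear span of $A$ and its closure, and by $dens(X)$
the density of $X$. A functional $f$ \emph{norms} a vector $x\neq0$ if $\|f\|=1$ and $f(x)=\|x\|$.
A vector $x$ is \emph{orthogonal} to a linear subspace $W$ if $\|x\|\leq\|x+w\|$ for all $w\in W$.
For $x\neq 0$ this holds if and only if some functional norming $x$ vanishes on $W$.

An \emph{M-basis} of $X$ is a biorthogonal system $(b_\xi,b_\xi^*)_{\xi\in\Gamma}$ such that the vectors $b_\xi$ are
linearly dense and the functionals $b^*_\xi$ separate points. The \emph{support} of $f\in X^*$ is
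$\{\xi: f(b_\xi)\neq0\}$. A Banach space is \emph{weakly Lindel\"of determined} (WLD) if it has an M-basis with respect to
which all functionals have countable supports. All reflexive spaces and, more generally, all weakly compactly generated
spaces are WLD (see \cite{hmvz}).

If the M-basis is indexed by $\omega_1$, we put
$$X_\gamma=\overline{lin}\{b_\xi:\xi<\gamma\}\qquad(\gamma<\omega_1).$$
Each separable subspace of $X$ lies in some $X_\gamma$. The functionals $b_\xi^*$ with $\xi\geq\gamma$ vanish on
$X_\gamma$, so those with $\xi<\gamma$ separate its points. If $\|b^*_\xi\|\leq1$ for all $\xi$, then
$(b_\xi^*(x))_{\xi<\omega_1}\in c_0(\omega_1)$ for every $x\in X$, as is seen by approximating $x$ with finite combinations of the $b_\xi$.

\subsection{Some previous results}

The first lemma is classical; see \cite{kunen} or Section 3 of \cite{overcomplete}.

\begin{lemma}\label{coherent}
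There are injections $e_\alpha:\alpha\to\N$, for $\alpha<\omega_1$, such that
$\{\xi<\gamma: e_\alpha(\xi)\neq e_\gamma(\xi)\}$ is finite whenever $\gamma\leq\alpha<\omega_1$.
\end{lemma}

\begin{theorem}[{\cite[Chapter 5]{hmvz}, \cite{gonzalez}}]\label{wld-facts}
Closed subspaces of WLD spaces are WLD. In a WLD space all functionals have countable supports with respect to every M-basis.
\end{theorem}

\begin{theorem}[{\cite[Theorem C(i)]{hkr}}]\label{hkr}
If $X$ is WLD and $dens(X)>\omega_1$, then some closed subspace of $X$ of density $dens(X)$ has an Auerbach basis.
\end{theorem}

\subsection{General facts}

The next two lemmas are standard. We include the short proofs.

\begin{lemma}\label{norming}
Let $N=\sup_{i\in I}p_i$ be an equivalent norm on $X$, where the functions $p_i$ have a common Lipschitz constant.
Suppose that $x\neq0$ and that, for some $\theta>0$, only finitely many $i$ satisfy $p_i(x)>N(x)-\theta$.
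Then $J=\{i:p_i(x)=N(x)\}$ is finite and nonempty.

Suppose also that $V\subseteq X$ is a subspace and that $\phi_i\in X^*$ satisfy $p_i(x+u)=p_i(x)+\phi_i(u)$ for $i\in J$ and $u\in V$.
Then every functional norming $x$ in $(X,N)$ agrees on $V$ with a convex combination of $\{\phi_i:i\in J\}$.
\end{lemma}
\begin{proof}
The first claim is clear. Moreover $\sup_{i\notin J}p_i(x)<N(x)$, so $N=\max_{i\in J}p_i$ near $x$. If $f$ norms $x$, then
$$f(u)\leq N(x+u)-N(x)=\max_{i\in J}\phi_i(u)$$
for small $u\in V$. By homogeneity $f\leq\max_{i\in J}\phi_i$ on all of $V$. So $f|V$ cannot be strictly separated by
an element of $V$ from the weak$^*$ compact convex hull of $\{\phi_i|V:i\in J\}$, and hence belongs to it.
\end{proof}

Given an M-basis $(b_\xi,b_\xi^*)_{\xi\in\Gamma}$, let us say that $A\subseteq\Gamma$ \emph{splits} if there is a projection
$P_A$ of norm at most one with $P_Ab_\xi=b_\xi$ for $\xi\in A$ and $P_Ab_\xi=0$ for $\xi\notin A$. In this case $P_Ax=0$ if and only if
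$b_\xi^*(x)=0$ for all $\xi\in A$.

\begin{lemma}\label{projections}
Let $(b_\xi,b_\xi^*)_{\xi\in\Gamma}$ be an M-basis of a WLD space. Every infinite subset of $\Gamma$ is contained in a
splitting set of the same cardinality. If $\Gamma=\omega_1$, then there is a closed unbounded set $C\subseteq\omega_1$ with $0\in C$
which consists of splitting ordinals.
\end{lemma}
\begin{proof}
For each nonzero rational linear combination $y$ of the vectors $b_\xi$ fix a functional $\phi_y$ norming $y$. Suppose that $A$
contains the support of $\phi_y$ whenever $y$ involves only indices from $A$. For such $y$ and for
$z\in lin\{b_\xi:\xi\notin A\}$ we have $\|y+z\|\geq\phi_y(y+z)=\|y\|$, so $A$ splits.
As the supports are countable, both claims follow by closing off.
\end{proof}

\section{Klee functionals}

We begin with the set of parameters. Thin Cantor sets that escape smooth curves appear, for another purpose, in \cite{arcs}.

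\begin{lemma}\label{cantor}
There is an uncountable $K\subseteq[0,1/3]$ with the following property. Let $d\geq1$ and let $G_1,\dots,G_d$ be linearly
independent real-analytic functions on $(-1,1)$. Call a $d$-element set $R\subseteq K$ singular if the vectors
$(G_1(r),\dots,G_d(r))$, $r\in R$, are linearly dependent. Then every family of pairwise disjoint singular sets is countable.
\end{lemma}
\begin{proof}
For a finite binary sequence $s$ let $\nu(s)$ be the integer whose binary expansion is the digit $1$ followed by $s$. The map $\nu$ is
injective, and it increases when $s$ is extended. Put $\delta_m=4^{-m!}$ for $m\geq1$. Then $\delta_{m+1}=\delta_m^{m+1}\leq\delta_m/4$, so
$\sum_{l>m}\delta_l\leq\delta_m/3$. For $\sigma\in\{0,1\}^\N$ define
$$\rho(\sigma)=\sum_{j\in\N}\sigma(j)\,\delta_{\nu(\sigma|j)}\in[0,1/3].$$
If $s$ is the longest common initial segment of distinct $\sigma$ and $\tau$, then
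\begin{equation}\label{gaps}
\tfrac23\,\delta_{\nu(s)}\leq|\rho(\sigma)-\rho(\tau)|\leq\tfrac43\,\delta_{\nu(s)}.
\end{equation}
In particular $\rho$ is injective. Let $K$ be its range.

Suppose that there are uncountably many pairwise disjoint singular sets. Enumerate each of them and, using $\rho$,
regard it as a point of the compact metric space $(\{0,1\}^\N)^d$. One of these points $(\sigma_1,\dots,\sigma_d)$ is the limit
of a sequence $(\tau_1^j,\dots,\tau_d^j)_{j\in\N}$ of the other ones. By disjointness $\tau_i^j\neq\sigma_i$. Let $s_i^j$ be the longest
common initial segment of $\tau_i^j$ and $\sigma_i$. Its length tends to infinity with $j$. Since $\sigma_1,\dots,\sigma_d$ are distinct,
so are $s_1^j,\dots,s_d^j$ for large $j$. After passing to a subsequence and permuting the coordinates we have
$\nu(s_1^j)<\dots<\nu(s_d^j)$ for all $j$.

Put $t_i^j=\rho(\tau_i^j)-\rho(\sigma_i)$. These numbers are nonzero and tend to $0$ as $j\to\infty$. By \eqref{gaps} and
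$\delta_{m+1}=\delta_m^{m+1}$,
\begin{equation}\label{scales}
\lim_{j\to\infty}\frac{|t_{i+1}^j|}{|t_i^j|^q}=0\qquad(1\leq i<d,\ q\in\N).
\end{equation}

We claim that for each $1\leq l\leq d$ and each nonzero power series $F$ in $l$ variables, convergent near $0$, there is $q\in\N$ such that
$$|F(t_1^j,\dots,t_l^j)|\geq|t_l^j|^q\qquad\hbox{for all large } j.$$
We argue by induction on $l$. Write
$$F(z_1,\dots,z_l)=z_l^a\big(F_0(z_1,\dots,z_{l-1})+z_lF_1(z_1,\dots,z_l)\big)$$
with $a\in\N$ and $F_0\neq0$. Then $t_l^j/F_0(t_1^j,\dots,t_{l-1}^j)\to0$. Indeed, for $l=1$ the series $F_0$ is a nonzero constant,
and for $l>1$ we use the inductive hypothesis and \eqref{scales}. As $F_1$ is bounded near $0$, the claim holds with $q=a+1$.

The function $D(z_1,\dots,z_d)=\det[G_m(z_i)]_{i,m\leq d}$ is analytic on $(-1,1)^d$. It is not identically zero, because
linear independence means that the vectors $(G_1(z),\dots,G_d(z))$ span $\R^d$. Hence its Taylor series at
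$(\rho(\sigma_1),\dots,\rho(\sigma_d))$ is nonzero. By the claim, $D(\rho(\tau_1^j),\dots,\rho(\tau_d^j))\neq0$ for large $j$.
This contradicts singularity.
\end{proof}

From now on we fix $(e_\alpha)_{\alpha<\omega_1}$ as in Lemma \ref{coherent} and distinct numbers $r_\alpha\in K$ for $\alpha<\omega_1$.

\begin{definition}\label{def-klee}
Let $(b_\xi,b_\xi^*)_{\xi<\omega_1}$ be an M-basis of a Banach space $X$ with $\|b_\xi^*\|\leq1$ for all $\xi$. The Klee functionals are
$$k_\alpha=\sum_{\xi<\alpha}r_\alpha^{\,e_\alpha(\xi)+1}\,b_\xi^*\qquad(\alpha<\omega_1).$$
For $\beta<\omega_1$ let $\K_\beta$ be the set of all functionals which can be written as
$$g+\sum_{\alpha\in a}t_\alpha k_\alpha,$$
where $g\in lin\{b_\xi^*:\xi<\omega_1\}$, the set $a\subseteq\omega_1$ is finite and contains an ordinal $\geq\beta$,
and all $t_\alpha$ are nonzero.
\end{definition}

Note that $\|k_\alpha\|\leq\sum_{n\geq1}3^{-n}=1/2$ and that the sets $\K_\beta$ decrease with $\beta$.

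\begin{proposition}\label{key}
In the setting of Definition \ref{def-klee}, for every infinite dimensional linear subspace $W\subseteq X$ there is
$\beta<\omega_1$ such that no element of $\K_\beta$ vanishes on $W$.
\end{proposition}
\begin{proof}
Passing to a separable subspace, we may assume that $W\subseteq X_\gamma$ for some $\gamma<\omega_1$. Suppose that for every
$\beta<\omega_1$ some element
$$h_\beta=g_\beta+\sum_{\alpha\in a_\beta}t_{\beta,\alpha}k_\alpha$$
of $\K_\beta$, written as in Definition \ref{def-klee}, vanishes on $W$. By the $\Delta$-system lemma there are an uncountable
$S\subseteq\omega_1$ and a finite set $a$ such that $a_\beta\cap a_{\beta'}=a$ for distinct $\beta,\beta'\in S$.
The sets $c_\beta=a_\beta\setminus a$ are pairwise disjoint and $\max a_\beta\geq\beta$. So, after removing countably many elements from $S$,
each $c_\beta$ is a nonempty subset of $[\gamma,\omega_1)$. By coherence the set
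$$F_\beta=\{\xi<\gamma: g_\beta(b_\xi)\neq0\ \hbox{ or }\ e_\alpha(\xi)\neq e_\gamma(\xi)\hbox{ for some }\alpha\in c_\beta\}$$
is finite. Shrinking $S$ once more, we may assume that $F_\beta=F$ and $|c_\beta|=d$ for all $\beta\in S$.

Choose linearly independent $w_1,\dots,w_d\in W$ annihilated by the finitely many functionals $b_\xi^*$, $\xi\in F$, and
$k_\alpha$, $\alpha\in a$. Put
$$G_m(z)=\sum_{\xi<\gamma}b_\xi^*(w_m)\,z^{e_\gamma(\xi)+1}\qquad(1\leq m\leq d).$$
As $e_\gamma$ is injective, these are power series with bounded coefficients, so they are analytic on $(-1,1)$.
They are linearly independent because $\{b_\xi^*:\xi<\gamma\}$ separates the points of $X_\gamma$.

For $\beta\in S$ and $\alpha\in c_\beta$ the choice of $F$ gives $g_\beta(w_m)=0$ and $k_\alpha(w_m)=G_m(r_\alpha)$. Therefore
$$0=h_\beta(w_m)=\sum_{\alpha\in c_\beta}t_{\beta,\alpha}G_m(r_\alpha)\qquad(1\leq m\leq d).$$
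Thus the uncountably many pairwise disjoint sets $\{r_\alpha:\alpha\in c_\beta\}$, $\beta\in S$, are singular, contrary to Lemma \ref{cantor}.
\end{proof}

\section{Results on Auerbach systems}

In this section $(b_\xi,b_\xi^*)_{\xi<\omega_1}$ is the canonical basis of $c_0(\omega_1)$ or $\ell_2(\omega_1)$, and $x(\xi)=b_\xi^*(x)$.
We start with the simpler case. The norm below is of the type introduced in Section 5 of \cite{hkr}, and what is new is the choice of
its parameters.

\begin{theorem}\label{main-c0}
For every $0<\varepsilon<1$ there is a norm $N$ on $c_0(\omega_1)$ such that
$(1-\varepsilon/2)\|x\|_\infty\leq N(x)\leq(1+\varepsilon/2)\|x\|_\infty$ for all $x$, and $(c_0(\omega_1),N)$ has no uncountable Auerbach system.
\end{theorem}
\begin{proof}
Put $\phi_\alpha=b_\alpha^*+\varepsilon k_\alpha$ and $N(x)=\sup_{\alpha<\omega_1}|\phi_\alpha(x)|$. The estimates follow from
$\|k_\alpha\|\leq1/2$. If $x\neq0$, then all but finitely many $\alpha$ satisfy $|x(\alpha)|\leq(1-\varepsilon)\|x\|_\infty/2$, and for them
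$$|\phi_\alpha(x)|\leq\|x\|_\infty/2<N(x).$$
So Lemma \ref{norming} applies to the functions $\pm\phi_\alpha$. It shows that every functional norming a vector of $(c_0(\omega_1),N)$
is a finite linear combination of the $\phi_\alpha$.

Suppose that $(x_i,f_i)_{i<\omega_1}$ is an Auerbach system. Let $\beta$ be given by Proposition \ref{key} for
$W=lin\{x_n:n<\omega\}$. The functionals $f_i$ are linearly independent, so only countably many of them lie in
$lin\{\phi_\alpha:\alpha<\beta\}$. Hence $f_i\in\K_\beta$ for some $i\geq\omega$. But this $f_i$ vanishes on $W$, a contradiction.
\end{proof}

For the rest of the section $\|\ \|$ and $\langle\ ,\ \rangle$ denote the usual norm and inner product of $H=\ell_2(\omega_1)$.
We will perturb $\|x\|^2$ by terms $x(\xi)k_\xi(x)$. Cut-off functions will make sure that only finitely many of these terms are
present near a given $x$, and that the corresponding coordinates carry most of the norm of $x$.

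\begin{lemma}\label{hilbert-norm}
For every $0<\varepsilon<1$ there is a norm $N$ on $H$ such that $\Phi=N^2$ has the following properties.
\begin{enumerate}
\item $\Phi$ is $C^\infty$-smooth on $H\setminus\{0\}$, and for all $x,y\in H$
$$2(1-\varepsilon)\|y\|^2\leq\Phi(x+y)+\Phi(x-y)-2\Phi(x)\leq2(1+\varepsilon)\|y\|^2.$$
In particular $(1-\varepsilon)\|y\|^2\leq\Phi(y)\leq(1+\varepsilon)\|y\|^2$.
\item If $\beta<\omega_1$ and $\sum_{\xi\geq\beta}x(\xi)^2>\|x\|^2/10$, then there is $\lambda\in\R$ such that
$\Phi'(x)-\lambda\langle x,\cdot\rangle\in\K_\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $C^\infty$ functions $\chi,\psi:\R\to[0,1]$ such that
\begin{itemize}
\item $\chi$ is even, $\chi(t)=0$ exactly when $|t|\leq1$, and $\chi(t)=1$ for $|t|\geq2$,
\item $\psi(t)=0$ exactly when $t\geq9/10$.
\end{itemize}
For $x\neq0$, $n\in\N$ and $\xi<\omega_1$ put
$$\chi_{n,\xi}(x)=\chi\Big(\frac{2^nx(\xi)}{\|x\|}\Big),\qquad
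m_n(x)=\frac1{\|x\|^2}\sum_{\xi<\omega_1}\chi_{n,\xi}(x)\,x(\xi)^2.$$
If $\chi_{n,\xi}(x)>0$, then $\chi_{n+1,\xi}(x)=1$. It follows that $m_n(x)$ is nondecreasing in $n$. Also $m_0(x)=0$ and $m_n(x)\to1$.
For $n\geq1$ define
$$R_n(x)=\psi(m_{n-1}(x))\sum_{\xi<\omega_1}\chi_{n,\xi}(x)\,x(\xi)\,k_\xi(x).$$
This function is even and homogeneous of degree $2$.

Fix $n\geq1$ and $x_0\neq0$. The set $A=\{\xi:|x_0(\xi)|>2^{-n-1}\|x_0\|\}$ has fewer than $4^{n+1}$ elements.
By the continuity of $x\mapsto x/\|x\|$ there is a neighbourhood of $x_0$ on which $\chi_{n,\xi}=\chi_{n-1,\xi}=0$ for all $\xi\notin A$.
On this neighbourhood $m_n$ is smooth and
\begin{equation}\label{local}
R_n(x)=\Theta_{n,|A|}\big(\|x\|,(x(\xi))_{\xi\in A},(k_\xi(x))_{\xi\in A}\big),
\end{equation}
where $\Theta_{n,l}$ is a $C^\infty$ function on $(0,\infty)\times\R^{2l}$ depending only on $n$ and $l$. So $R_n$ is $C^\infty$-smooth on $H\setminus\{0\}$.

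At a unit vector, the argument of $\Theta_{n,l}$ in \eqref{local} lies in the compact set $\{1\}\times[-1,1]^{2l}$. At such a vector the first and second
derivatives of $\|\ \|$, $b_\xi^*$ and $k_\xi$ have norms at most $1$. Only finitely many values of $l$ occur, so the chain rule gives
a constant $M_n$ with $\|R_n''(x)\|\leq M_n$ on the unit sphere. By homogeneity the same bound holds for all $x\neq0$.

Choose $\varepsilon_n>0$ with $\sum_{n\geq1}\varepsilon_nM_n\leq2\varepsilon$. Put $\Phi(0)=0$ and
$$\Phi(x)=\|x\|^2+\sum_{n\geq1}\varepsilon_nR_n(x)\qquad(x\neq0).$$
The sum is locally finite. Indeed, given $x_0\neq0$ there is $n_0$ with $m_{n_0}(x_0)>9/10$. Then $m_{n_0}>9/10$ on a neighbourhood of $x_0$,
and there $R_n=0$ for all $n>n_0$. So $\Phi$ is $C^\infty$-smooth on $H\setminus\{0\}$ and
$$2(1-\varepsilon)\|y\|^2\leq\Phi''(x)(y,y)\leq2(1+\varepsilon)\|y\|^2\qquad(x\neq0,\ y\in H).$$
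Homogeneity gives $\Phi''(x)(x,x)=2\Phi(x)$. This yields the last estimate in (1) and the continuity of $\Phi$ at $0$.
If the segment from $x-y$ to $x+y$ misses $0$, then
$$\Phi(x+y)+\Phi(x-y)-2\Phi(x)=\int_{-1}^1(1-|t|)\,\Phi''(x+ty)(y,y)\,dt.$$
This proves the displayed inequalities of (1) for such $x,y$, and by continuity for all $x,y$. In particular $\Phi$ is convex.
It is also even, homogeneous of degree $2$ and positive outside $0$. Hence $N=\sqrt\Phi$ is a norm, namely the Minkowski functional of
$\{\Phi\leq1\}$.

To prove (2), differentiate \eqref{local} for the finitely many relevant $n$. We obtain
$$\Phi'(x)=\lambda\langle x,\cdot\rangle+g+\sum_{\xi<\omega_1}t_\xi k_\xi,$$
where $\lambda\in\R$, $g\in lin\{b_\xi^*:\xi<\omega_1\}$ and
\begin{equation}\label{coefficients}
t_\xi=x(\xi)\sum_{n\geq1}\varepsilon_n\,\psi(m_{n-1}(x))\,\chi_{n,\xi}(x).
\end{equation}
Only finitely many $t_\xi$ are nonzero. Let $n$ be least with $m_n(x)\geq9/10$. Then $n\geq1$ and $\psi(m_{n-1}(x))>0$.
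By the hypothesis of (2) we have $\sum_{\xi<\beta}x(\xi)^2<\frac9{10}\|x\|^2$, so $\chi_{n,\xi}(x)>0$ for some $\xi\geq\beta$.
For this $\xi$ we have $x(\xi)\neq0$. All terms of the sum in \eqref{coefficients} are nonnegative, so $t_\xi\neq0$, as required.
\end{proof}

\begin{theorem}\label{main-hilbert}
For every $\varepsilon>0$ there is a norm $N$ on $\ell_2(\omega_1)$ such that
\begin{enumerate}
\item $(1-\varepsilon)\|x\|^2\leq N(x)^2\leq(1+\varepsilon)\|x\|^2$ for all $x$,
\item $N$ is $C^\infty$-smooth outside $0$, and its moduli of convexity and of smoothness are of power type $2$,
\item $(\ell_2(\omega_1),N)$ has no uncountable Auerbach system.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $\varepsilon\leq1/10$. Take $N$ and $\Phi$ from Lemma \ref{hilbert-norm}. Part (1) of that lemma gives (1) and (2).

Suppose that $(x_i,f_i)_{i<\omega_1}$ is an Auerbach system in $(H,N)$. Since $N$ is smooth, $f_i=N'(x_i)=\Phi'(x_i)/2$.
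Let $Y=\overline{lin}\{x_i:i<\omega_1\}$. For $n<\omega$ the Riesz theorem, applied in $Y$, provides $y_n\in Y$ such that
$$\langle y_n,y\rangle=f_n(y)\qquad(y\in Y).$$
Put $W=lin\{y_n:n<\omega\}$. This space is infinite dimensional, because $\langle y_n,x_m\rangle=\delta_{n,m}$.
Choose an infinite $\gamma<\omega_1$ with $W\subseteq\overline{lin}\{x_i:i<\gamma\}$. For all $i\geq\gamma$ and $n<\omega$ we have
$$f_i(y_n)=0\qquad\hbox{and}\qquad\langle x_i,y_n\rangle=f_n(x_i)=0.$$
Hence $\Phi'(x_i)-\lambda\langle x_i,\cdot\rangle$ vanishes on $W$ for every $i\geq\gamma$ and every $\lambda\in\R$.

Let $\beta$ be given by Proposition \ref{key} for $W$. By Lemma \ref{hilbert-norm} (2), for every $i\geq\gamma$
$$\sum_{\xi\geq\beta}x_i(\xi)^2\leq\frac{\|x_i\|^2}{10}\leq\frac1{10(1-\varepsilon)}\leq\frac19.$$
As $\ell_2(\beta)$ is separable, there are distinct $i,j\geq\gamma$ with $\sum_{\xi<\beta}(x_i(\xi)-x_j(\xi))^2<1/9$. Then
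$\|x_i-x_j\|^2<1/9+4/9$, and so
$$N(x_i-x_j)^2<\frac{11}{10}\cdot\frac59<1.$$
This is impossible, since $N(x_i-x_j)\geq f_i(x_i-x_j)=1$.
\end{proof}

\section{Results on Auerbach bases in WLD spaces}

In a general WLD space we replace the inner product by a flatness property. Near a vector whose coordinates below $\beta$ vanish,
the new norm will depend on the directions from $X_\beta$ only through finitely many Klee functionals. To make a supremum locally finite
we use a $c_0$-valued term, in the spirit of the Talagrand operators of \cite{haydon}.

\begin{proposition}\label{flat}
Every WLD space $X$ of density $\omega_1$ has an equivalent norm $N$ with the following property. For every infinite dimensional
linear subspace $W\subseteq X$ there is a countable $\F\subseteq X^*$ such that no nonzero vector annihilated by $\F$ is
orthogonal to $W$ in $(X,N)$.
\end{proposition}
\begin{proof}
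Take an M-basis $(b_\xi,b_\xi^*)_{\xi<\omega_1}$ with $\|b_\xi^*\|=1$. Let $C$ and $P_\beta$, $\beta\in C$, be as in Lemma \ref{projections}, and
put $Q_\beta=Id-P_\beta$. Then $Q_0=Id$ and $Q_\beta Q_{\beta'}=Q_{\max(\beta,\beta')}$. Replacing $\|x\|$ by the equivalent and larger norm
$\sup_{\beta\in C}\|Q_\beta x\|$, we may assume that
$$\|Q_\beta\|\leq1\quad(\beta\in C),\qquad\|b_\xi^*\|\leq1\quad(\xi<\omega_1).$$

For $\xi<\omega_1$ let $\xi^-=\max(C\cap[0,\xi])$. For $s\in\{\pm1/m:m\geq1\}$ define
$$p_{\xi,s}(x)=(1-s^2)\|Q_{\xi^-}x\|+s\,b_\xi^*(x)+s|s|\,k_\xi(x),$$
and put $N(x)=\sup_{\xi,s}p_{\xi,s}(x)$. Each $p_{\xi,s}$ is sublinear, and $p_{\xi,s}(-x)=p_{\xi,-s}(x)$. Since $\|k_\xi\|\leq1/2$,
\begin{equation}\label{upper}
p_{\xi,s}(x)\leq\|x\|+s\,b_\xi^*(x)\leq2\|x\|.
\end{equation}
In particular all $p_{\xi,s}$ are $2$-Lipschitz.

Given $x\neq0$, let $\xi$ be least with $b_\xi^*(x)\neq0$. Then $Q_{\xi^-}x=x$ and $k_\xi(x)=0$, so
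$p_{\xi,s}(x)=(1-s^2)\|x\|+s\,b_\xi^*(x)$. This exceeds $\|x\|$ when $s$ is small and has the sign of $b_\xi^*(x)$. Thus
\begin{equation}\label{strict}
\|x\|<N(x)\leq2\|x\|\qquad(x\neq0),
\end{equation}
and $N$ is an equivalent norm.

Now let $W$ be given. We may assume that it is separable. By Proposition \ref{key} there is $\beta\in C$ such that $W\subseteq X_\beta$ and no
element of $\K_\beta$ vanishes on $W$. Put $\F=\{b_\xi^*:\xi<\beta\}$. Let $v\neq0$ be annihilated by $\F$ and let $f$ norm $v$ in $(X,N)$.
It is enough to show that $f$ agrees on $X_\beta$ with an element of $\K_\beta$, because then $f$ does not vanish on $W$.

Put $\theta=(N(v)-\|v\|)/2$, which is positive by \eqref{strict}. If $p_{\xi,s}(v)>N(v)-\theta$, then \eqref{upper} gives
\begin{equation}\label{active}
s\,b_\xi^*(v)>\theta.
\end{equation}
This forces $|b_\xi^*(v)|>\theta$ and $|s|>\theta/\|v\|$, so it holds for only finitely many pairs $(\xi,s)$. Hence Lemma \ref{norming}
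applies. Let $J$ be the set of pairs with $p_{\xi,s}(v)=N(v)$.

If $(\xi,s)\in J$, then $b_\xi^*(v)\neq0$ by \eqref{active}. So $\xi\geq\beta$, and therefore $\xi^-\geq\beta$.
Consequently $Q_{\xi^-}$ and $b_\xi^*$ vanish on $X_\beta$, and
$$p_{\xi,s}(v+u)=p_{\xi,s}(v)+s|s|\,k_\xi(u)\qquad(u\in X_\beta).$$
By Lemma \ref{norming}, $f$ agrees on $X_\beta$ with a convex combination of the functionals $s|s|k_\xi$ for $(\xi,s)\in J$.
Terms with the same $\xi$ do not cancel, since by \eqref{active} the sign of $s$ is that of $b_\xi^*(v)$. So this convex combination belongs to $\K_\beta$.
\end{proof}

\begin{theorem}\label{main-wld}
Every WLD Banach space of density $\omega_1$ has an equivalent norm in which no nonseparable closed subspace has an Auerbach basis.
\end{theorem}
\begin{proof}
Use the norm $N$ of Proposition \ref{flat}. Suppose that $(x_i,f_i)_{i\in I}$ is an Auerbach basis of a nonseparable closed subspace $Y$.
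Then $I$ is uncountable. Fix a countably infinite $I_0\subseteq I$, put $W=lin\{x_i:i\in I_0\}$, and let $\F$ correspond to $W$.

By Theorem \ref{wld-facts} the space $Y$ is WLD, and each element of $\F$ vanishes on all but countably many $x_i$. So there is
$i\in I\setminus I_0$ such that $x_i$ is annihilated by $\F$. For $w\in W$ we have
$$N(x_i+w)\geq f_i(x_i+w)=1=N(x_i).$$
Thus $x_i$ is orthogonal to $W$, a contradiction.
\end{proof}

\begin{theorem}\label{no-basis}
Every nonseparable WLD Banach space has an equivalent norm with no Auerbach basis.
\end{theorem}
\begin{proof}
By Lemma \ref{projections} the space $X$ has a bounded projection $P$ onto a subspace $Z$ of density $\omega_1$, and $Z$ is WLD. Let $N$ be the norm on
$Z$ from Proposition \ref{flat}. Equip $X$ with the equivalent norm
$$x\mapsto N(Px)+\|x-Px\|$$
and suppose that $(x_i,f_i)_{i\in I}$ is an Auerbach basis for it. Fix a separable infinite dimensional $W\subseteq Z$ and the corresponding
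countable $\F\subseteq Z^*$.

The space $W$ lies in the closed span of countably many $x_i$. So for all but countably many $i$ the functional $f_i$ vanishes on $W$.
For these $i$ the vector $x_i$ is orthogonal to $W$, which means that $Px_i$ is orthogonal to $W$ in $(Z,N)$. By Theorem \ref{wld-facts},
applied to the functionals $\phi\circ P$ for $\phi\in\F$, all but countably many $Px_i$ are annihilated by $\F$.
Hence $Px_i=0$ for all but countably many $i$. As the vectors $Px_i$ are linearly dense in $Z$, the space $Z$ is separable, a contradiction.
\end{proof}

\begin{corollary}\label{wld-iff}
Let $X$ be a nonseparable WLD Banach space and let $\kappa$ be an uncountable cardinal.
\begin{enumerate}
\item $X$ has an equivalent norm in which no nonseparable closed subspace has an Auerbach basis if and only if $dens(X)=\omega_1$.
\item $\ell_2(\kappa)$ has an equivalent norm with no uncountable Auerbach system if and only if $\kappa=\omega_1$. The same holds for $c_0(\kappa)$.
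\end{enumerate}
\end{corollary}
\begin{proof}
The norms are provided by Theorems \ref{main-wld}, \ref{main-hilbert} and \ref{main-c0}. For larger densities apply Theorem \ref{hkr} to an
arbitrary equivalent norm. An Auerbach basis of a subspace gives an Auerbach system in the whole space by the Hahn-Banach theorem.
\end{proof}

\section{Final remarks and questions}

For a smooth norm, unit vectors $x_i$ come from an Auerbach system exactly when $x_i$ is orthogonal to $\R x_j$ for all $i\neq j$.
So in the renormed Hilbert space of Theorem \ref{main-hilbert} every family of mutually orthogonal nonzero vectors is countable.
It matters that orthogonality is required in both orders. In any nonseparable reflexive space one can choose, by recursion, $\omega_1$ unit
vectors each of which is orthogonal to the span of its predecessors.

Theorem \ref{main-wld} concerns Auerbach bases of subspaces and not arbitrary Auerbach systems. Its proof uses the assumption that the functionals
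separate the points of the subspace, in order to find a vector $x_i$ annihilated by $\F$. We were able to do without this assumption only in the
two spaces of Section 4. In particular we have not settled the following.

\begin{question}
Does every WLD space of density $\omega_1$ have an equivalent norm with no uncountable Auerbach system? Can this be proved in {\sf ZFC} for
$\ell_p(\omega_1)$, where $1<p<\infty$ and $p\neq2$?
\end{question}

The norms of Section 4 are small perturbations of the canonical ones. In Section 5, on the other hand, we first passed to a norm in which the projections
$Q_\beta$ are contractive, and this step need not be small.

\begin{question}
Can every equivalent norm on a WLD space of density $\omega_1$ be approximated by norms in which no nonseparable subspace has an Auerbach basis?
\end{question}

Finally, Theorem \ref{no-basis} and the theorem of \cite{glt} reach the same conclusion for two disjoint classes of nonseparable spaces. This suggests:

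\begin{question}
Does every nonseparable Banach space have an equivalent norm with no Auerbach basis?
\end{question}

\end{document}
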